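\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chap}[2]{\bigskip\begin{center}{\bf\large Chapter #1\\[2pt] #2}\end{center}}
\newcommand{\sect}[1]{\begin{center}{\large #1}\end{center}}
\newenvironment{proof}{\noindent Proof:\par}{ $\Box$\par\bigskip}

\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bB}{{\bf B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

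\title{\large A short proof of Turner's theorem\\ on the adjustment algebras of Rock blocks.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W. Turner proved that the James adjustment algebra of a Rock block of a symmetric group is Morita equivalent to a direct sum of tensor products of Schur algebras, and so found the decomposition numbers of these blocks in arbitrary defect. We prove this theorem from one calculation on the abacus and three textbook facts about Schur algebras. The decomposition numbers in characteristic zero, and the Mullineux map, come out of the proof rather than going into it.
\end{abstract}

\begin{center}{\bf\large Contents.}\end{center}

\noindent Introduction.\\
I. Highest weight categories, Schur algebras, and Hecke algebras.\\
II. Projective modules in Rock blocks.\\
III. The adjustment algebra, runner by runner.\\
IV. Serre subcategories of Rock blocks.\\
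References.

\bigskip

\begin{center}{\bf\large Introduction}\end{center}

A Specht module can be reduced to characteristic $p$ in two stages, by way of the Hecke algebra at a $p^{th}$ root of unity in characteristic zero. The first stage is understood, through S. Ariki's theorem. The second is measured by G. James's adjustment matrix, which is unknown in general. Rock blocks are an exception. They were singled out by R. Rouquier, and described in abelian defect by J. Chuang and R. Kessar \cite{CK}. In arbitrary defect, W. Turner realised their adjustment matrix as the decomposition matrix of a quotient of the block, the James adjustment algebra. He proved (\cite{Tu}, theorem 132) that in weight $w$ this quotient is Morita equivalent to
$$\bigoplus_{a_1+\dots+a_{p-1}=w}\ \bigotimes_{i=1}^{p-1}\cS(a_i,a_i),$$
where $\cS(m,m)$ is the classical Schur algebra. We give a short proof of this result (theorem~\ref{main}).

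Turner's proof draws on chapters III to VII of his monograph. It uses the Brauer morphism, Rock blocks of finite general linear groups, R. Paget's description of the Mullineux map \cite{Pa}, and the decomposition numbers in characteristic zero found by Chuang and K. M. Tan \cite{CT}, and by B. Leclerc and H. Miyachi \cite{LM}. A second route passes through the theorem of A. Evseev and A. Kleshchev \cite{EK}, which describes the whole block. The adjustment algebra is then the degree zero part of a Turner double (see \cite{MW}, section 5). That route requires KLR algebras, their semicuspidal quotients, and the theory of doubles. We use none of these results. Beyond the foundations of the subject, we quote only the Ringel self-duality of $\cS(m,m)$, truncation to a Levi subgroup, and the effect of tensoring with the Steinberg module.

\bigskip

Here is the idea. Sort the partitions of the block into \emph{layers}, according to the sizes of the components of their $p$-quotients. Each layer indexes a subquotient of the $q$-Schur algebra. Now take a suitable summand $P$ of tensor space. It is both projective and tilting, so its lowest layer is a projective generator, and its highest layer is a full tilting module. Thus $\End(P)$ has two natural quotients. In characteristic zero, both turn out to be the quotient by the radical. They therefore coincide integrally, and form a summand of the adjustment algebra. The two layers differ by a shift of one runner, so we may move any layer towards the last runner of the abacus, at the cost of a Ringel duality. On the last runner, the Steinberg module splits off a Schur algebra.

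Chapter one collects the background. Chapter two finds the highest and lowest layers of the projective modules. Chapter three carries out the argument just described. Chapter four shows, for odd $p$, that the summands of the adjustment algebra account for entire Serre subcategories of the block.

\bigskip

The plan of walking along the abacus by Ringel dualities, removing one Schur algebra at a time, is Turner's. He records that E. Cline, B. Parshall and L. Scott had already used Steinberg's theorem to obtain the Schur algebra on the last runner (\cite{Tu}, chapter V). Row removal is due to James and S. Donkin; for versions like corollary~\ref{row}, see \cite{PS} and \cite{BG}. The induction operators of lemma~\ref{pieri} come from \cite{CT}, \cite{LM} and \cite{JLM}. The vanishing of the adjustment matrix between different layers is also proposition 4.4 of \cite{JLM}. The saving here comes from proposition~\ref{shift}, which produces the adjustment algebra and the Ringel duality together, by one dimension count, and which carries semisimplicity in characteristic zero along in the same induction.

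Two details of the statement in the arXiv version of \cite{Tu} need correction: the placing of conjugate partitions in the labels, and the clause on Serre subcategories when $p=2$. Remark~\ref{errata} gives the counterexamples.

\chap{I}{Highest weight categories, Schur algebras, and Hecke algebras.}

This chapter contains everything we quote. Let $p$ be a prime, let $(K,\cO,k)$ be a $p$-modular system, and let $q\in\cO$ be a primitive $p^{th}$ root of unity. Thus $q=1$ in $k$. We may take $\cO$ to be complete, since this changes none of our algebras over $k$ and none of our multiplicities. The letter $R$ stands for either $K$ or $k$, and $RM=R\otimes_\cO M$. Modules are finitely generated.

\sect{Highest weight categories.}

We follow \cite{CPS} and the appendix of \cite{Do}. Let $\cS$ be a split quasi-hereditary $R$-algebra, with a duality fixing the simple modules. Its simple, standard, costandard, indecomposable projective and indecomposable tilting modules are $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$, $P(\lambda)$ and $T(\lambda)$. We have $[\Delta(\lambda):L(\mu)]=(P(\mu):\Delta(\lambda))$. The corresponding decomposition number of a Ringel dual of $\cS$ is $(T(\mu):\Delta(\lambda))$.

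We write $\cS\simeq\cS'$ for a Morita equivalence which matches standard modules. It is enough to match decomposition matrices, because $\Delta(\lambda)$ is the largest quotient of $P(\lambda)$ whose composition factors are among those of $\Delta(\lambda)$.

Give the labels the order generated by putting $\mu\le\lambda$ when $[\Delta(\lambda):L(\mu)]\neq0$. An \emph{interval} is a convex set $I$ of labels. Choose an ideal $\Gamma$ in which $I$ is a coideal. Let $\cS(\Gamma)$ be the quotient of $\cS$ whose modules are those with composition factors in $\Gamma$, and let $\xi\in\cS(\Gamma)$ be an idempotent killing precisely the simple modules outside $I$. Then $\cS(I)=\xi\cS(\Gamma)\xi$ is quasi-hereditary, and is independent of the choices up to $\simeq$. Its decomposition matrix is the $I\times I$ submatrix of that of $\cS$. For a projective $\cS$-module $P$, put
$$P_I=\xi\cS(\Gamma)\otimes_\cS P.$$
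This has a standard filtration, in which $\Delta(\lambda)$ occurs $(P:\Delta(\lambda))$ times, for $\lambda\in I$.

The next two lemmas are standard.

\begin{lemma}\label{recog}
Let $\Phi$ be an exact $R$-linear functor from $\cS$-modules to $\cS'$-modules. Suppose it takes $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ to $L(\iota\lambda)$, $\Delta(\iota\lambda)$, $\nabla(\iota\lambda)$, for an injective map $\iota$ with image $I$. Then $I$ is an ideal, and $\cS\simeq\cS'(I)$.
\end{lemma}
\begin{proof}
By exactness, $I$ is an ideal and $\Phi$ is faithful. The group $\Ext^i(\Delta(\lambda),\nabla(\mu))$ is $R$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. So $\Phi$ is bijective on these groups. The standard modules generate the bounded derived category, as do the costandard modules, so $\Phi$ is bijective on all $\Ext$ groups. Hence it is fully faithful, and its image is closed under extensions.
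\end{proof}

\begin{lemma}\label{ends}
Let $I$ be an interval, and $P$ a projective $\cS$-module. Suppose that either

(a) $P$ is a sum of modules $P(\lambda)$ with $\lambda\in I$, or

(b) $P$ is a sum of modules $T(\lambda)$ with $\lambda\in I$.

\noindent Then $P_I$ is the corresponding sum of indecomposable projective, respectively tilting, $\cS(I)$-modules. The map $\End(P)\to\End(P_I)$ is surjective, and
$$\dim\End(P_I)=\sum_{\lambda\in I}(P:\Delta(\lambda))^2.$$
\end{lemma}
\begin{proof}
In case (a), the map is $\Hom(P,P)\to\Hom(P,\cS(\Gamma)\otimes P)$, which is onto because $P$ is projective. In case (b), $P$ is an $\cS(\Gamma)$-module, and $P_I=\xi P$ is tilting. The map $\Hom(M,N)\to\Hom(\xi M,\xi N)$ is onto for standard $M$ and costandard $N$. Both sides are exact on modules filtered by these, so the map is onto for $M=N=P$. Surjectivity shows that indecomposable summands stay indecomposable. The dimension is read off from a standard filtration of $P_I$.
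\end{proof}

\sect{Schur algebras.}

The $q$-Schur algebra $\cS_q(N,n)$ is split quasi-hereditary over $\cO$, for the dominance order $\unlhd$ on partitions of $n$ with at most $N$ parts. For $N\ge n$, it does not depend on $N$ up to $\simeq$. The classical algebra $\cS(N,n)=\cS_1(N,n)$ is semisimple over $K$.

\begin{theorem}\label{facts}
The following hold over $R$.

(a) (S. Donkin, \cite{Do}, 4.1, 4.2) The algebra $\cS(m,m)$ is a Ringel dual of itself, the label $\lambda$ corresponding to its conjugate $\lambda'$.

(b) (S. Donkin, \cite{Do}, 4.2) Let $0<m<N$. Taking the sum of the weight spaces whose first $m$ coordinates add up to $s$ is an exact functor from $\cS_q(N,n)$-modules to $\cS_q(m,s)\otimes\cS_q(N-m,n-s)$-modules. If $\lambda_1+\dots+\lambda_m=s$, it takes $L(\lambda)$ to $L(\lambda_1,\dots,\lambda_m)\otimes L(\lambda_{m+1},\dots,\lambda_N)$, and likewise for $\Delta$ and $\nabla$.

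(c) (R. Steinberg, H. H. Andersen, W. Haboush) Let $\sigma=(\sigma_1,\dots,\sigma_m)$ be a partition with $\sigma_i-\sigma_{i+1}=p-1$ for $i<m$. Tensoring the Frobenius twist of a module with $L(\sigma)$ is an exact functor from $\cS(m,m)$-modules to $\cS_q(m,|\sigma|+pm)$-modules. It takes $L(\nu)$ to $L(\sigma+p\nu)$, and likewise for $\Delta$ and $\nabla$.
\end{theorem}

In (c), $L(\sigma)$ is the Steinberg module, tensored with a power of the determinant. Over $k$, see \cite{Ja}, II.3.17--19, or \cite{An}, theorem 3.1. Over $K$, the statement about $L$ is \cite{Do}, 3.2(5). Weyl's character formula then shows that $L(\sigma+p\nu)$ is both standard and costandard.

\begin{corollary}\label{row}
Let $I$ be an interval for $R\cS_q(N,n)$, on which $\lambda_1+\dots+\lambda_m$ has the constant value $s$. Then $I$ is an interval for $R\cS_q(m,s)\otimes R\cS_q(N-m,n-s)$, and the two subquotients indexed by $I$ are related by $\simeq$.
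\end{corollary}
\begin{proof}
The partitions with $\lambda_1+\dots+\lambda_m\le s$ form an ideal, in which those with equality form a coideal $\Omega$. The functor of theorem~\ref{facts}(b) kills the other simple modules of this ideal, so it induces an exact functor on modules for the subquotient indexed by $\Omega$. Apply lemma~\ref{recog}, and pass to $I\subseteq\Omega$.
\end{proof}

\sect{Hecke algebras.}

References for this section are \cite{Do} and \cite{Ma}. Tensor space $E^{\otimes n}=\cS_q(n,n)\xi_\omega$ is projective and tilting. The algebra $\xi_\omega\cS_q(n,n)\xi_\omega$ is the Hecke algebra $\cH$ of $\Sigma_n$, and $k\cH=k\Sigma_n$. The blocks of both algebras are indexed by $p$-cores.

Work over $R$. The Specht module is $S^\lambda=\xi_\omega\nabla(\lambda)$, and its dual is $S_\lambda=\xi_\omega\Delta(\lambda)$. For $p$-regular $\lambda$, the module $S^\lambda$ has simple head $D^\lambda$. For $p$-restricted $\nu$, the module $S_\nu$ has simple head $D_\nu=\xi_\omega L(\nu)$. Each family lists all the simple modules. When the field matters, we write $D_q^\lambda$ over $K$, and reserve $D^\lambda$ for $k$.

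A projective $R\cH$-module $Q$ equals $\xi_\omega P$, where $P=E^{\otimes n}\otimes_{\cH}Q$. Its \emph{character} is the formal sum $\sum_\lambda(Q:\lambda)\ket\lambda$, where
$$(Q:\lambda)=\dim\Hom(Q,S^\lambda)=(P:\Delta(\lambda)).$$
It has a Specht filtration with these multiplicities. If $Q$ is the projective cover of $D^\lambda\cong D_\nu$, then $P=T(\lambda)=P(\nu)$, and $\lambda$ and $\nu$ are the greatest and least partitions in the character. So the indecomposable projective modules have linearly independent characters. A projective $\cO\cH$-module has the same character over $K$ and over $k$.

Induction from $\Sigma_n$ to $\Sigma_{n+1}$ is a direct sum of $p$ exact functors, one for each residue. They preserve projectives, and have right adjoints. Each takes $S_\lambda$ to a module filtered by the $S_\mu$, where $\mu$ runs over the partitions obtained from $\lambda$ by adding a node of the given residue. It acts on characters by the same rule.

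\chap{II}{Projective modules in Rock blocks.}

We show that the character of an indecomposable projective module begins in one layer and ends in the same layer moved by one runner, and that its two ends are conjugate.

\sect{Layers.}

Take an abacus with runners $0,\dots,p-1$, on which position $i+pt$ lies in row $t$ of runner $i$, the rows being numbered downwards. Fix $w$, and a \emph{Rouquier core} $\rho$. This means that $\rho$ is displayed with $n_i$ beads on runner $i$, where
$$n_i-n_{i-1}\ge w-1\qquad(1\le i\le p-1).$$
We may assume $n_0\ge w$. A partition with core $\rho$ and weight $u\le w$ is written as its $p$-quotient $[\lambda^0,\dots,\lambda^{p-1}]$. Since $\rho$ is also a Rouquier core for $u$, whatever we prove in weight $w$ holds in weight $u$.

For $b=(b_0,\dots,b_{p-1})$, the \emph{layer} $\cK_b$ consists of the partitions with $|\lambda^i|=b_i$ for all $i$. The \emph{height} of $\lambda$, or of its layer, is $\hgt(\lambda)=\sum_i i|\lambda^i|$.

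\begin{lemma}\label{cut}
Let $\lambda$ and $\mu$ have core $\rho$ and weight $u\le w$.

(a) If $\lambda\unlhd\mu$, then $\hgt(\lambda)\le\hgt(\mu)$, with equality only if $\lambda$ and $\mu$ lie in the same layer. In particular, layers are intervals.

(b) Let $m=|\lambda^{p-1}|$ and $\lambda^\circ=[\lambda^0,\dots,\lambda^{p-2},\emptyset]$. Then $\lambda=\lambda^\circ+p\lambda^{p-1}$. Moreover $\lambda^\circ_i=\rho_i$ for $i\le m$, and $\rho_i-\rho_{i+1}=p-1$ for $i<m$.
\end{lemma}
\begin{proof}
Put $t_j(\lambda)=|\lambda^j|+\dots+|\lambda^{p-1}|$. Fix $j\ge1$, and let $s=t_j(\lambda)$ and $x=j+p(n_j-s)$. Let $r$ be the number of beads of $\rho$ in positions $\ge x$.

Build a partition from $\rho$ by moving beads down one row at a time. Each move adds $p$ nodes. The first $s$ moves on runners $\ge j$ start in rows $\ge n_j-s$, so they take place among positions $\ge x$. During the first $u-s$ moves on runners $<j$, the beads on those runners stay in rows
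$$\le n_{j-1}-1+u-s\le n_j-s,$$
and so in positions $<x$. Moves of the first kind alter only the first $r$ parts, and moves of the second kind only the later parts. Thus $\lambda/\rho$ has exactly $p(u-s)$ nodes beyond the $r^{th}$ part.

Suppose $t_j(\mu)<s$. We can begin to build $\mu$ with $u-s+1$ moves on runners $<j$. The last of them still starts in a position $<x$, so $\mu/\rho$ has more than $p(u-s)$ nodes beyond the $r^{th}$ part. Hence $\mu$ does not dominate $\lambda$. Since $\hgt=t_1+\dots+t_{p-1}$, this proves (a).

For (b), take $j=p-1$. The beads of $\rho$ in positions $\ge x$ are then the last $m$ beads on runner $p-1$, and all three assertions follow.
\end{proof}

\sect{Induction along the abacus.}

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$, with its usual elements $e_m$, $h_m$, $s_\nu$. Number the factors of $\Lambda^{\otimes p}$ from $0$ to $p-1$, and write $x[i]$ for $x$ in factor $i$. For partitions with core $\rho$ and weight at most $w$, identify $\ket\lambda$ with $\prod_i s_{\lambda^i}[i]$. Define a ring homomorphism $\theta$, from the factors $1,\dots,p-1$ to $\Lambda^{\otimes p}$, by
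$$\theta(e_m[j])=\sum_{r=0}^m h_r[j-1]\,e_{m-r}[j].$$

Let $f_i$ be the operator which sums over all ways to advance a bead by one position, into a gap on runner $i$. It adds a node of a fixed residue. Its divided power $f_i^{(m)}=f_i^m/m!$ sums over all ways to advance $m$ such beads.

\begin{lemma}\label{pieri}
Let $1\le j\le p-1$ and $m\ge1$, and let $\lambda$ have core $\rho$ and weight at most $w-m$. Then
$$f_j^{(m)}\,\bigl(f_{j+1}^{(m)}\cdots f_{p-1}^{(m)}\bigr)\,\bigl(f_{j-1}^{(m)}\cdots f_1^{(m)}\bigr)\,f_0^{(m)}\,\ket\lambda=\theta(e_m[j])\,\ket\lambda.$$
\end{lemma}
\begin{proof}
Let $X_i$ be the set of occupied rows on runner $i$. The first gap on runner $i$ is in a row $\ge n_i-|\lambda^i|$, and the last bead on runner $i-1$ is in a row $\le n_{i-1}-1+|\lambda^{i-1}|$. Hence
\begin{equation}\label{gap}
y-x\ge m\quad\text{whenever }x\in X_{i-1}\text{ and }y\notin X_i.
\end{equation}
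In particular $X_0\subseteq\dots\subseteq X_{p-1}$.

The operator $f_0^{(m)}$ takes beads from a set $T$ of $m$ rows on runner $p-1$ to the rows $T+1$ on runner $0$. Because of the inclusions, the operators in parentheses have no choice. They must carry these beads to runner $j-1$, and the gaps left behind to runner $j$. Put $X=X_{j-1}$ and $Y=X_j$. At this point there is one term for each $m$-set $T\subseteq Y$ with $T+1$ disjoint from $X$. Its runners $j-1$ and $j$ are $X\cup(T+1)$ and $Y\setminus T$, and its other runners are those of $\lambda$. Finally, $f_j^{(m)}$ moves the beads in a set $U$ of $m$ rows from runner $j-1$ to runner $j$.

Since $X\subseteq Y$, we have $U\subseteq T\cup(T+1)$. Let $[s,t]$ be a maximal run of consecutive rows in $T$. If $U$ contained $[s,t+1]$, we would have $s\in X$ and $t+1\notin Y$, and (\ref{gap}) would give $|U|>m$. As $|U|=|T|$, it follows that $U$ omits exactly one row $u$ from each $[s,t+1]$. Put the rows $[s,u-1]$ into a set $T'$, and the rows $[u,t]$ into a set $T''$. Then
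\begin{equation}\label{TU}
T=T'\sqcup T'',\qquad U=T'\sqcup(T''+1).
\end{equation}
The net effect is that the gaps in rows $T'+1$ of runner $j-1$ move up one row, and the beads in rows $T''$ of runner $j$ move down one row. This adds a horizontal strip to $\lambda^{j-1}$ and a vertical strip to $\lambda^j$, of total size $m$.

Conversely, such a pair of strips determines $T'$ and $T''$. Every maximal run in $T'$ begins in $X$, and every maximal run in $T''$ ends just above a row outside $Y$. By (\ref{gap}), $T'$ lies above $T''$, $T'\subseteq Y$, and $T''+1$ is disjoint from $X$. So (\ref{TU}) defines a permitted pair $(T,U)$. Each pair of strips therefore occurs exactly once, and Pieri's rules give the formula.
\end{proof}

Let $F_{j,m}$ be the composite of induction functors obtained from the left hand side by replacing each $f_i^{(m)}$ with $f_i^m$. It acts on characters as multiplication by $(m!)^p\,\theta(e_m[j])$.

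\sect{The two ends of a projective module.}

Let $\bB$ be the block with core $\rho$ of the Hecke algebra over $\cO$, in degree $v=|\rho|+pw$. The letters $a$ and $c$ will denote sequences such as $(a_1,\dots,a_{p-1})$, of non-negative integers with sum $w$. Put
$$\cK_a^+=\cK_{(0,a)},\qquad\cK_a^-=\cK_{(a,0)}.$$
The heights of these layers differ by $w$. There is a bijection from the first to the second,
$$\lambda=[\emptyset,\lambda^1,\dots,\lambda^{p-1}]\ \longmapsto\ \lambda^-=[(\lambda^1)',\dots,(\lambda^{p-1})',\emptyset].$$
In the definition of $\theta$, the terms with $r=0$ give the identity, and those with $r=m$ give the homomorphism $\ket\lambda\mapsto\ket{\lambda^-}$. So if $w>0$ and $\lambda\in\cK_a^+$, then
\begin{equation}\label{shape}
\theta\ket\lambda=\ket\lambda+\ket{\lambda^-}+\text{terms of height strictly between}.
\end{equation}
Let $V_a$ be the span of the $\theta\ket\lambda$ with $\lambda\in\cK_a^+$. A projective module is \emph{of type $a$} if its character lies in $V_a$. By (\ref{shape}), such a module $Q$ satisfies
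\begin{equation}\label{mirror}
(Q:\lambda)=(Q:\lambda^-)\qquad(\lambda\in\cK_a^+).
\end{equation}

\begin{lemma}\label{support}
The sum $V=\sum_aV_a$ is direct. If the support of $x\in V$ is contained in the support of an element of $V_a$, then $x\in V_a$.
\end{lemma}
\begin{proof}
Write $x=\sum x_c$ with $x_c\in V_c$, and consider the $c$ with $x_c\ne0$. If $\cK_c^+$ has maximal height among these, then by (\ref{shape}) the terms of $x_c$ in $\cK_c^+$ survive in $x$. This proves directness. Likewise, if it has minimal height, the terms of $x_c$ in $\cK_c^-$ survive. Under the hypothesis on supports, every $\cK_c^+$ which occurs must therefore have the same height as $\cK_a^+$. It then meets the support of $x$, so $c=a$.
\end{proof}

A \emph{monomial module} is a module $F_{j_1,m_1}\cdots F_{j_t,m_t}S^\rho$, with $j_1\le\dots\le j_t$ and $\sum m_r=w$. It is projective, since $S^\rho$ is. Its character is a positive multiple of $\theta\bigl(\prod_r e_{m_r}[j_r]\bigr)$. So it has a type, and the characters of the monomial modules of type $a$ span $V_a$.

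\begin{proposition}\label{proj}
The simple $R\bB$-modules are the $D^\lambda$ with $\lambda\in\bigcup_a\cK_a^+$. If $\lambda\in\cK_a^+$, then the projective cover of $D^\lambda$ has type $a$, and is a summand of a monomial module of type $a$. Moreover $D^\lambda\cong D_{\lambda^-}$, and $T(\lambda)\cong P(\lambda^-)$.
\end{proposition}
\begin{proof}
By lemma~\ref{cut}(b), a $p$-restricted partition in the block has $\nu^{p-1}=\emptyset$. So there are at most $\sum_a|\cK_a^-|=\dim V$ indecomposable projective modules. The span of their characters contains $V$, and hence equals $V$. By lemma~\ref{support}, the summands of a monomial module of type $a$ have type $a$. The characters of the indecomposable ones thus form a basis of $V_a$, and as $a$ varies we obtain every indecomposable projective module.

Let $Q$ be indecomposable of type $a$. By (\ref{shape}) and lemma~\ref{cut}(a), the greatest partition in its character lies in $\cK_a^+$, and the least lies in $\cK_a^-$. Either one determines $Q$, so by counting we have bijections onto both layers. Given $\lambda\in\cK_a^+$, take the $Q$ whose least partition is $\lambda^-$, and let $\tau(\lambda)$ be its greatest. By (\ref{mirror}), $\lambda$ occurs in $Q$, so $\lambda\unlhd\tau(\lambda)$. Since $\tau$ is a permutation of a finite poset, it is the identity.
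\end{proof}

\chap{III}{The adjustment algebra, runner by runner.}

The \emph{James adjustment algebra} of $\bB$ is the $\cO$-order
$$\cG=\bB/(\bB\cap\rad K\bB).$$
Its reduction $k\cG$ is a quotient of the Rock block $k\bB$ of $k\Sigma_v$. The \emph{adjustment matrix} records the multiplicity $[D_q^\lambda:D^\mu]$ of $D^\mu$ in a reduction of $D_q^\lambda$. Let $\cL(a)$ be the category of $k\Sigma_v$-modules whose composition factors are among the $D^\lambda$ with $\lambda\in\cK_a^+$.

\begin{theorem}\label{main} (W. Turner \cite{Tu})

(a) The algebra $k\cG$ is Morita equivalent to
$$\bigoplus_{a_1+\dots+a_{p-1}=w}\ \bigotimes_{i=1}^{p-1}k\cS(a_i,a_i),$$
in such a way that $D^{[\emptyset,\lambda^1,\dots,\lambda^{p-1}]}$ corresponds to $\bigotimes_iL((\lambda^i)')$. In particular, the summand indexed by $a$ corresponds to the $k\cG$-modules in $\cL(a)$.

(b) If $\lambda$ and $\mu$ are $p$-regular partitions in the block, then
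$$[D_q^\lambda:D^\mu]=\begin{cases}\prod_{i=1}^{p-1}[\Delta((\lambda^i)'):L((\mu^i)')]&\text{if }|\lambda^i|=|\mu^i|\text{ for all }i,\\0&\text{otherwise.}\end{cases}$$

(c) If $p\ge3$, every module in $\cL(a)$ is a $k\cG$-module. Thus $\cL(a)$ is equivalent to the category of $\bigotimes_ik\cS(a_i,a_i)$-modules.
\end{theorem}

We prove (a) and (b) in this chapter, and (c) in the next.

\sect{Moving a layer by one runner.}

Write the identity of $\bB$ as a sum of orthogonal primitive idempotents, and let $\eps_a$ be the sum of those which generate projective modules of type $a$. By proposition~\ref{proj}, every indecomposable summand of $K\bB\eps_a$ has type $a$. So $\eps_a$ kills $D_q^\lambda$ unless $\lambda\in\cK_a^+$. Since $\sum\eps_a=1$, it acts as the identity on the remaining $D_q^\lambda$. The $\eps_a$ are therefore central in $\cG$, and
\begin{equation}\label{split}
\cG=\bigoplus_a\cG_a,\qquad\cG_a=A/(A\cap\rad KA),\quad\text{where }A=\eps_a\bB\eps_a.
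\end{equation}

For a layer $I$, let $\cS(I)$ be the subquotient of the relevant block of the $q$-Schur algebra. Since $I$ is convex for the dominance order on that block, $\cS(I)$ is defined over $\cO$, and specialises to the subquotients over $K$ and $k$ (\cite{CPS2}, section 3). If $P$ is projective over $\cO$, then $P_I$ is a lattice, whose formation commutes with specialisation.

\begin{proposition}\label{shift}
Suppose that $K\cS(\cK_a^+)$ is semisimple.

(a) The algebra $K\cS(\cK_a^-)$ is semisimple.

(b) The algebra $k\cG_a$ is Morita equivalent to $k\cS(\cK_a^-)$, with $D^\lambda$ corresponding to $L(\lambda^-)$.

(c) The algebra $k\cS(\cK_a^-)$ is related by $\simeq$ to a Ringel dual of $k\cS(\cK_a^+)$, with $\lambda^-$ corresponding to $\lambda$.
\end{proposition}
\begin{proof}
For $\lambda,\mu\in\cK_a^+$, proposition~\ref{proj} and (\ref{mirror}) give, over either field,
\begin{equation}\label{decs}
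[\Delta(\lambda^-):L(\mu^-)]=(P(\mu^-):\Delta(\lambda^-))=(T(\mu):\Delta(\lambda)).
\end{equation}
Over $K$, the right hand side is $\delta_{\lambda\mu}$ by hypothesis. This proves (a).

Let $P=E^{\otimes v}\eps_a$, so that $\End(RP)^{op}=RA$. Over either field, $RP$ is a sum of modules $T(\lambda)=P(\lambda^-)$ with $\lambda\in\cK_a^+$, and over $k$ they all occur. Lemma~\ref{ends} therefore applies to both $I=\cK_a^+$ and $I=\cK_a^-$. It gives surjections
$$\pi_R:RA\longrightarrow\End(RP_I)^{op},$$
whose targets have a dimension $d$ which does not depend on $R$.

The target of $\pi_K$ is semisimple. Its kernel contains no non-zero idempotent, since every summand of $KP$ meets the layer $I$. So the kernel is $\rad KA$. By (\ref{split}), $\cG_a$ has rank $d$, and acts on the lattice $P_I$. Hence the surjection $\pi_k$ factors through $k\cG_a$, and by dimensions
$$k\cG_a\cong\End(kP_I)^{op}\qquad\text{for both }I=\cK_a^-\text{ and }I=\cK_a^+.$$
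For the first layer, $kP_I$ is a projective generator, which proves (b). For the second, it is a full tilting module, so $k\cG_a$ is a Ringel dual of $k\cS(\cK_a^+)$. The simple module $D^\lambda$ has label $\lambda^-$ in the first description and $\lambda$ in the second. The two decomposition matrices agree by (\ref{decs}), which proves (c).
\end{proof}

\sect{The last runner.}

\begin{proposition}\label{peel}
Let $b=(b_0,\dots,b_{p-2},m)$ have sum at most $w$, and let $b^\circ=(b_0,\dots,b_{p-2},0)$. Then
$$R\cS(\cK_b)\simeq R\cS(\cK_{b^\circ})\otimes R\cS(m,m),$$
with $\lambda$ corresponding to $(\lambda^\circ,\lambda^{p-1})$.
\end{proposition}
\begin{proof}
We may assume $m>0$. Cut each partition after its $m^{th}$ part, and put $\sigma=(\rho_1,\dots,\rho_m)$. By lemma~\ref{cut}(b), there is a set $J$ of partitions such that
$$\cK_{b^\circ}=\{\sigma\}\times J,\qquad\cK_b=X\times J,\qquad\text{where }X=\{\sigma+p\nu\mid\nu\vdash m\}.$$
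Apply corollary~\ref{row} to both layers, with $N=v$. It shows that $X$ and $J$ are intervals, for $q$-Schur algebras $\cS'$ and $\cS''$ over $R$, and that
$$R\cS(\cK_{b^\circ})\simeq\cS''(J),\qquad R\cS(\cK_b)\simeq\cS'(X)\otimes\cS''(J).$$
The parts of $\sigma$ decrease by $p-1$, so theorem~\ref{facts}(c) and lemma~\ref{recog} give $\cS'(X)\simeq R\cS(m,m)$.
\end{proof}

\sect{Induction.}

\begin{proposition}\label{layers}
If $b$ has sum at most $w$, then $R\cS(\cK_b)\simeq\bigotimes_{i=0}^{p-1}R\cS(b_i,b_i)$, with $\lambda$ corresponding to $(\lambda^0,\dots,\lambda^{p-1})$.
\end{proposition}
\begin{proof}
We treat both fields together, by downward induction on the number of zeros with which $b$ begins. The case $b=0$ is trivial. Otherwise, let $a=(b_0,\dots,b_{p-2})$. Then $(0,a)$ begins with more zeros than $b$, so the proposition holds for $\cK_a^+$. In particular $K\cS(\cK_a^+)$ is semisimple, and proposition~\ref{shift} applies, in weight $b_0+\dots+b_{p-2}$.

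Its part (a) gives the result for $\cK_a^-$ over $K$. Its part (c), with theorem~\ref{facts}(a), gives the result for $\cK_a^-$ over $k$. Here we use that a Ringel dual of a tensor product is the tensor product of Ringel duals, and that the conjugation in $\lambda\mapsto\lambda^-$ cancels the conjugation in theorem~\ref{facts}(a). Finally, proposition~\ref{peel} takes us from $\cK_a^-=\cK_{b^\circ}$ to $\cK_b$.
\end{proof}

\noindent\emph{Proof of theorem~\ref{main}(a) and (b):}

By proposition~\ref{layers}, the hypothesis of proposition~\ref{shift} always holds. Part (a) now follows from (\ref{split}) and propositions~\ref{shift}(b) and~\ref{layers}.

Over $K$, the numbers (\ref{decs}) are $\delta_{\lambda\mu}$. So the projective cover of $D_q^\lambda$ has character $\theta\ket\lambda$. Let $Q$ be the projective $\bB$-lattice covering $D^\mu$, where $\mu\in\cK_a^+$. Then $[D_q^\lambda:D^\mu]$ is the multiplicity in $KQ$ of the projective cover of $D_q^\lambda$. This is zero unless $\lambda\in\cK_a^+$. In that case, by (\ref{shape}), it is
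$$(Q:\lambda^-)=[\Delta(\lambda^-):L(\mu^-)],$$
computed over $k$. Proposition~\ref{layers} turns this into the stated product. $\Box$

\begin{corollary}
The decomposition number $[S^\kappa:D^\mu]$ of $k\bB$ is the coefficient of $\ket\kappa$ in $\sum_\lambda[D_q^\lambda:D^\mu]\,\theta\ket\lambda$. $\Box$
\end{corollary}

In terms of Littlewood-Richardson coefficients,
$$\theta(s_\nu[j])=\sum_{\alpha,\beta}c(\nu;\alpha',\beta)\,s_\alpha[j-1]\,s_\beta[j].$$
So we have also recovered the formula of \cite{CT} and \cite{LM} for the decomposition numbers of $K\bB$.

\begin{remark}\label{errata}\rm
(a) The arXiv version of \cite{Tu} conjugates only the alternate components $\lambda^{p-1},\lambda^{p-3},\dots$ of the labels. All of them must be conjugated. Take $p=w=3$ and $\rho=(6,4,2,2,1,1)$, and recall that $[\Delta(3):L(2,1)]=1$. The alternating rule would make $D^{[\emptyset,(2,1),\emptyset]}=D^{(6,6,5,3,3,2)}$ a composition factor of $S^{[\emptyset,(3),\emptyset]}=S^{(8,7,5,3,1,1)}$. This is impossible, as the first partition does not dominate the second.

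(b) Theorem~\ref{main}(c) is false for $p=2$. If $w=1$ and $\rho=\emptyset$, then $\cL(1)$ consists of all $k\Sigma_2$-modules, whereas $k\cS(1,1)=k$. For $p=2$, the category $\cL(a)$ in \cite{Tu} must be taken inside the category of $k\cG$-modules, as in theorem~\ref{main}(a).
\end{remark}

\chap{IV}{Serre subcategories of Rock blocks.}

Let $p\ge3$. We prove theorem~\ref{main}(c) by induction on $w$, using Specht filtrations to bound the quotients of a projective module which lie in $\cL(a)$.

\sect{Two dimension counts.}

Let $\eps=\eps_a$, and put $d_\lambda=\dim\eps S^\lambda=\dim\eps S_\lambda=(k\bB\eps:\lambda)$. For a $k\bB$-module $M$, let $\Pi M$ be its largest quotient in $\cL(a)$. The functor $\Pi$ is right exact, and $\eps$ acts as the identity on $\cL(a)$. So if $M$ is filtered by modules $M_i$ with simple heads, then
\begin{equation}\label{upper}
\dim\Pi M\le\sum\dim\eps M_i,
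\end{equation}
where the sum is over those $M_i$ whose head lies in $\cL(a)$.

Let $Q$ be a projective $k\bB$-module of type $a$, and put $\bar Q=k\cG\otimes_{k\bB}Q$. This is a quotient of $\Pi Q$. If we lift $Q$ to $\cO$ and extend scalars to $K$, then $\bar Q$ is a reduction of the head of the resulting module. That head contains $D_q^\lambda$ with multiplicity $(Q:\lambda)$, for $\lambda\in\cK_a^+$. Taking $Q=k\bB\eps$ shows that $\dim D_q^\lambda=d_\lambda$. Using (\ref{mirror}), we obtain
\begin{equation}\label{lower}
\dim\bar Q=\sum_{\lambda\in\cK_a^+}(Q:\lambda)\,d_\lambda=\sum_{\nu\in\cK_a^-}(Q:\nu)\,d_\nu.
\end{equation}

\sect{Completion of the proof.}

\noindent\emph{Proof of theorem~\ref{main}(c):}

Every module in $\cL(a)$ is a quotient of some $\Pi Q$, so we must show that $\Pi Q=\bar Q$. It is enough to prove $\dim\Pi Q\le\dim\bar Q$ for a family of modules $Q$ of type $a$, whose summands include all the indecomposable ones.

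\emph{Case 1: $a_1=0$.} Every partition $\kappa$ in the character of $Q$ has $\kappa^0=\emptyset$, and so is $p$-regular by proposition~\ref{proj}. Thus $Q$ is filtered by Specht modules $S^\kappa$ with simple heads $D^\kappa$. Now (\ref{upper}) bounds $\dim\Pi Q$ by the first sum in (\ref{lower}).

\emph{Case 2: $a_1>0$.} Let $1\le m\le a_1$ and $a'=(a_1-m,a_2,\dots,a_{p-1})$, and use primes for objects in weight $w-m$. Put $F=F_{1,m}$ and $Q'=k\bB'\eps_{a'}$. By proposition~\ref{proj}, it is enough to treat the modules $Q=FQ'$.

The functor $F$ takes a projective module of type $c$ to one of type $c+(m,0,\dots,0)$. Its right adjoint therefore takes $\cL(a)$ into $\cL(a')$. So every map from $FQ'$ to a module in $\cL(a)$ factors through $F(\Pi'Q')$. By induction $\Pi'Q'=\bar Q'$, and hence $\Pi Q=\Pi F\bar Q'$.

Let $P'=E^{\otimes v'}\eps_{a'}$, over $\cO$, and let $\Gamma$ be the ideal generated by $\cK_{a'}^-$. The head of $KP'$ is an $\cS(\Gamma)$-module. The Schur functor takes it to the head of $K\bB'\eps_{a'}$, in which the image of $\bB'\eps_{a'}$ is $\cG'\eps_{a'}$. It follows that $\bar Q'$ is a quotient of
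$$Y=k\,\xi_\omega\bigl(\cS(\Gamma)\otimes P'\bigr).$$
This module is filtered by the $S_\nu$ with $\nu\in\cK_{a'}^-$, each occurring $(Q':\nu)$ times.

By lemma~\ref{pieri}, $FY$ is filtered by dual Specht modules $S_\nu$, and those with $\nu\in\cK_a^-$ occur $(Q:\nu)$ times. Indeed, the part of least height in a product is the product of the parts of least height. Now $F$ alters only the components $0$ and $1$ of a $p$-quotient, and $p-1>1$. So every $\nu$ which occurs has $\nu^{p-1}=\emptyset$, and is $p$-restricted by proposition~\ref{proj}. Thus $S_\nu$ has simple head $D_\nu$, which lies in $\cL(a)$ precisely when $\nu\in\cK_a^-$. Since $\Pi Q$ is a quotient of $\Pi FY$, (\ref{upper}) bounds its dimension by the second sum in (\ref{lower}). $\Box$

\begin{remark}\rm
Simple modules for a quasi-hereditary algebra have no self-extensions. So for odd $p$, neither do the simple modules in a Rock block of $k\Sigma_v$. This was deduced from \cite{EK} by H. Geranios, A. Kleshchev, L. Morotti and R. Muth \cite{GKMM}.
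\end{remark}

\end{document}
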